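\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CHM}{CHM}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
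\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lef}{Lef}

\begin{document}

\title[Motives of generalized Kummer varieties]{A short proof of the motivic hyperK\"ahler resolution conjecture for generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a complex abelian surface. Fu, Tian and Vial proved that the rational Chow motives of the Hilbert scheme $A^{[n]}$ and of the generalized Kummer variety $K_n(A)$ are isomorphic, as algebra objects and up to explicit signs, to the orbifold motives of $[A^n/\gS_n]$ and $[A_0^{n+1}/\gS_{n+1}]$. We give a short proof, which treats both cases at once by working over $A$. The product is the leading term of the Chern character of a virtual coherent sheaf on a power of the surface. Taking reflexive hulls breaks this sheaf into trivial bundles on diagonals, and their ranks are read off from the torus-fixed points of the Hilbert scheme of the plane. We use neither O'Sullivan's theory of symmetrically distinguished cycles nor any knowledge of the cohomology of $A^{[n]}$ or $K_n(A)$.
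\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: Ruan's conjecture for motives}
Ruan \cite{Ruan} predicted that the cohomology ring of a hyperK\"ahler resolution of an orbifold is the orbifold cohomology ring of Chen and Ruan \cite{CR}. For a global quotient $[M/G]$, the orbifold product is given by algebraic correspondences between fixed loci \cite{FG,JKK}. This led Fu, Tian and Vial \cite{FTV} to lift the prediction to Chow motives, and to prove it for the two series of varieties attached to an abelian surface $A$.

Write $A_0^{n+1}\subset A^{n+1}$ and $K_n(A)\subset A^{[n+1]}$ for the fibers over $0$ of the sum maps to $A$. The motive $\h(X)$ of a smooth projective variety is an algebra under the small diagonal. The orbifold motive with discrete torsion, $\h_{orb,dt}$, is recalled in Definition~\ref{def:orb}.

\begin{thm}[Case (A), \cite{FTV}]\label{thm:A}
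For every $n\geq1$, the algebra objects $\h(A^{[n]})$ and $\h_{orb,dt}([A^n/\gS_n])$ are isomorphic in the category of rational Chow motives.
\end{thm}

\begin{thm}[Case (B), \cite{FTV}]\label{thm:B}
For every $n\geq1$, the algebra objects $\h(K_n(A))$ and $\h_{orb,dt}([A_0^{n+1}/\gS_{n+1}])$ are isomorphic in the category of rational Chow motives.
\end{thm}

The purpose of this paper is to prove these two theorems more simply.

\subsection{The original proof and the present one}
The proof in \cite{FTV}, the only one known to us, starts from the additive isomorphisms of de Cataldo--Migliorini \cite{dCM1,dCM2}. It checks multiplicativity in cohomology, using the determination of $H^*(A^{[n]})$ by Lehn--Sorger \cite{LS} and Fantechi--G\"ottsche \cite{FG}, and that of $H^*(K_n(A))$ by Nieper-Wi\ss kirchen \cite{NW}. It then passes from homological to rational equivalence by a universality result of Voisin \cite[Proposition 5.6]{Voi} and O'Sullivan's theorem on symmetrically distinguished cycles \cite{OS}. Case (B) needs an extension of the last notion to disconnected fixed loci.

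None of these results is used here. We compute the product directly modulo rational equivalence (Proposition~\ref{prop:main}), by an elementary d\'evissage of coherent sheaves (Lemma~\ref{lem:dev}). The additive isomorphism comes out of the same formula. The computation takes place over $A$, so Case (A) follows by forgetting the base and Case (B) by taking a fiber.

Besides general foundations, such as Riemann--Roch, torus localization and GAGA, we need the hook length formula, Frobenius' counting formula, and two classical facts about the plane, stated in \S\ref{subsec:facts}. These are Brian\c con's irreducibility theorem and the formula of Nakajima and Vasserot identifying torus-fixed points with Schur functions.

\subsection{Related work}
The correspondences, with their signs, are those of \cite{FTV}, as is the idea of comparing two cycles on a triple product of fixed loci. The argument with the components of $A^{[n]}\times_{A^{(n)}}A^{[n]}$ in \S\ref{sec:main} is a variant of one in \cite{dCM1}. The count on a single plane in Step (iii) is essentially Vasserot's \cite{Vas}.

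The principle that intersection theory on Hilbert schemes is universal in the surface goes back to Ellingsrud--G\"ottsche--Lehn \cite{EGL}, and inversion over set partitions was used in this setting by J.~Li \cite{Li} and Li--Qin \cite{LQ}. Nesterov \cite{Nes} recently proved Ruan's cohomological conjecture for the Hilbert schemes of all projective surfaces by reducing it to the plane through wall-crossing. The closest precedent for our d\'evissage is Okounkov's lemma on factorizable sheaves \cite[Lemma 5.3.4]{Ok}, whose detailed proof by Rennemo \cite{Ren} also modifies sheaves by extending them across diagonals. Our situation is easier because translations trivialize the sheaves along each stratum. For a different approach to Chow rings of Hilbert schemes, through Lehn's operators, see Maulik--Negu\c t \cite{MN}.

\subsection{Consequences}
Taking Chow groups or cohomology in Theorems~\ref{thm:A} and~\ref{thm:B} gives isomorphisms of graded rings. With complex coefficients the signs can be removed, by rescaling the sector of age $a$ by $\sqrt{-1}^{\,a}$. Since our isomorphisms are the same as in \cite{FTV}, the applications made there to K-theory and to multiplicative Chow--K\"unneth decompositions can be based on the present proof.

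\medskip
\noindent\textbf{Convention and notation.} We work over $\C$. Chow groups and motives have rational coefficients, and $\h$ is contravariant. We write $K(X)$ and $K^T(X)$ for Grothendieck groups of coherent and $T$-equivariant coherent sheaves. The group $G=\gS_n$ acts on the $n$-th power of a smooth surface $S$ by $(hy)_j=y_{h^{-1}(j)}$. If $O(g)$ is the set of orbits of $g$ in $\{1,\dots,n\}$, then $(S^n)^g=S^{O(g)}$ and the age of $g$ is
\[a(g)=n-|O(g)|.\]
The Hilbert scheme $S^{[n]}$ is smooth of dimension $2n$, and $\rho\colon S^{[n]}\to S^{(n)}$ is the Hilbert--Chow morphism.

\section{Orbifold motives and Hilbert schemes}

\subsection{The orbifold product}
Let $M$ be $A^n$ or $A^n_0$. In both cases $g$ has age $a(g)$.

\begin{defi}[\cite{FTV}, after \cite{FG,JKK}]\label{def:orb}
Let $h\in G$ act on $\bigoplus_{g\in G}\h(M^g)(-a(g))$ through the isomorphisms $h\colon M^g\to M^{hgh^{-1}}$. Multiply the summands of $g_1$ and $g_2$ into that of $g_1g_2$ by the correspondence
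\[(-1)^{(a(g_1)+a(g_2)-a(g_1g_2))/2}\;\delta_*c_{top}(F_{g_1,g_2}),\]
where $\delta\colon M^{\langle g_1,g_2\rangle}\to M^{g_1}\times M^{g_2}\times M^{g_1g_2}$ is the diagonal map and $F_{g_1,g_2}$ is the obstruction bundle. The $G$-invariant part of this algebra is $\h_{orb,dt}([M/G])$.
\end{defi}

By definition, the class of $F_{g_1,g_2}$ is a rational combination of the tangent bundle of $M^{\langle g_1,g_2\rangle}$ and of the eigenbundles of $g_1$, $g_2$ and $g_1g_2$ in $TM$, and its rank is
\[a(g_1)+a(g_2)-a(g_1g_2)-\codim\bigl(M^{\langle g_1,g_2\rangle},M^{g_1g_2}\bigr).\]
Here all these bundles are trivial, so $c_{top}$ is $1$ in rank zero and vanishes otherwise. If $\langle g_1,g_2\rangle$ has $k$ orbits, the codimension is $2(n-a(g_1g_2)-k)$. For both choices of $M$, the correspondence is therefore
\begin{equation}\label{eq:orb}
\begin{cases}
(-1)^{n-k+a(g_1g_2)}\,\delta_*[M^{\langle g_1,g_2\rangle}]&\text{if }2k=2n-a(g_1)-a(g_2)-a(g_1g_2),\\
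0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Motives over $A$}\label{subsec:rel}
From now on $M=A^n$ and $Y=A^{[n]}$. The sum maps from $Y$ and from the fixed loci in $M$ to $A$ are smooth, because translating all points by $z$ translates their sum by $nz$. These varieties thus have motives $\h(-/A)$ in the category $\CHM(A)$ of relative Chow motives \cite[\S1]{DM}, which is defined like the usual one with all products taken over $A$. Put
\[\gH=\bigoplus_{g\in G}\h(M^g/A)(-a(g)),\qquad \Sym=\frac1{n!}\sum_{h\in G}h\ \in\operatorname{End}(\gH).\]
The cycles \eqref{eq:orb} lie on the fiber products over $A$, and so define a $G$-equivariant product $\star\colon\gH\otimes\gH\to\gH$. Its unit is the class $[M]$ in the summand of the identity.

\subsection{Two facts about Hilbert schemes}\label{subsec:facts}

\begin{thm}[Brian\c con \cite{Bri}]\label{thm:Bri}
The subschemes of length $m$ supported at a given point of a smooth surface form an irreducible variety of dimension $m-1$.
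\end{thm}

For a smooth quasi-projective surface $S$ and $g\in G$, consider the incidence variety
\[U^g=\bigl(S^{[n]}\times_{S^{(n)}}S^{O(g)}\bigr)_{red}.\]
It is proper over $S^{O(g)}$, and its projection $u$ to $S^{[n]}$ is finite. It has pure dimension $2n-a(g)$ and is irreducible if $S$ is. Indeed, curvilinear subschemes are dense in the fibers over $S^{O(g)}$ by Theorem~\ref{thm:Bri}, and they can be split along a curve, so the locus where the $|O(g)|$ points are distinct is dense.

Let $T=\C^*$ act on $\C^2$ with weights $1$ and $-1$, and write $H_T^*(pt)=\Q[t]$. For a partition $\lambda$ of $n$, let $\chi^\lambda$ be the corresponding irreducible character of $G$, and let $H_\lambda=n!/\chi^\lambda(1)$ be the product of the hook lengths.

\begin{thm}[Nakajima \cite{Nak}, Vasserot \cite{Vas}]\label{thm:Vas}
The $T$-fixed points $\xi_\lambda$ of $(\C^2)^{[n]}$ are indexed by the partitions of $n$. The tangent weights at $\xi_\lambda$ are the hook lengths of $\lambda$ and their negatives, and in equivariant cohomology
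\[u_*[U^g]\big|_{\xi_\lambda}=H_\lambda\,\chi^\lambda(g)\,t^{a(g)}.\]
\end{thm}

This is \cite[Propositions A(ii) and B(i)]{Vas}; see also \cite[\S\S2--3]{LQW}. It is usually phrased as follows: when the Nakajima monomials built from a coordinate axis are identified with the power sums $p_\nu$, the classes $(-1)^nH_\lambda^{-1}t^{-n}[\xi_\lambda]$ become the Schur functions $s_\lambda$. To translate, let $g$ have cycle type $\nu$. The monomial built from the whole plane is supported on $u(U^g)$, and equals $u_*[U^g]$ as one sees where the points are distinct. The axis has class $t$, so $p_\nu=t^{|O(g)|}u_*[U^g]$. Now restrict $p_\nu=\sum\chi^\lambda(g)s_\lambda$ to $\xi_\lambda$, where $s_\lambda$ takes the value $H_\lambda t^n$. The opposite sign convention for $t$ only transposes the labels $\lambda$.

\section{Main result and steps of the proof}\label{sec:main}

For $S=A$, the variety $U^g$ lies in $Y\times_AM^g$. We can therefore define
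\[\phi=\sum_{g}(-1)^{a(g)}\,U^g\colon\h(Y/A)\to\gH,\qquad
\psi=\frac1{n!}\sum_g{}^tU^g\colon\gH\to\h(Y/A).\]
As $h\in G$ carries $U^g$ to $U^{hgh^{-1}}$, we have $\Sym\circ\,\phi=\phi$ and $\psi\circ\Sym=\psi$.

\begin{thm}\label{thm:rel}
The morphism $\phi$ is an isomorphism of algebra objects from $\h(Y/A)$ to $(\gH^G,\star)$ in $\CHM(A)$, with inverse $\psi$.
\end{thm}

We deduce it from a formula for triple intersections of the $U^g$. Fix any $g_1,g_2,g_3\in G$ and put
\[I=O(g_1)\sqcup O(g_2)\sqcup O(g_3),\qquad d=2n-a(g_1)-a(g_2)-a(g_3).\]
Call a partition $\pi$ of the set $I$ \emph{balanced} if, for each block $b$, the total length $n_b$ of the orbits in $b\cap O(g_i)$ is independent of $i$. Let $\Pi$ be the set of balanced partitions. We write $|\pi|$ for the number of blocks, which is at most $n$, and $\sigma\leq\pi$ if $\sigma$ refines $\pi$.

Call $(h_1,h_2,h_3)\in G^3$ a \emph{solution} if the elements $g_i'=h_ig_ih_i^{-1}$ satisfy $g_1'g_2'g_3'=1$. Given a solution, send $\alpha\in O(g_i)$ to the orbit of $\langle g_1',g_2'\rangle$ containing $h_i(\alpha)$. The fibers of this map form a balanced partition of $I$. Let $N_\pi$ be the number of solutions giving the partition $\pi$.

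Next, let $S$ be a commutative algebraic group of dimension two. As in \S\ref{subsec:rel}, the sum maps $s$ from $S^{[n]}$ and from $S^{O(g)}\subset S^n$ to $S$ are smooth. We use the following notation, with a subscript $S$ when needed.
\begin{itemize}
\item $B=S^{O(g_1)}\times_SS^{O(g_2)}\times_SS^{O(g_3)}$, a closed subgroup of $S^I$.
\item The \emph{type} of $x\in B$ is the partition of $I$ into the fibers of $x\colon I\to S$.
\item For $\pi\in\Pi$, the diagonal $\Delta_\pi\cong S^{|\pi|}$ is the subgroup of points of $B$ that are constant on each block. The points of type $\pi$ form an open subset $\Delta_\pi^\circ\subset\Delta_\pi$, whose complement has codimension at least two.
\item $\cY=S^{[n]}\times_SB$, with its projection $p\colon\cY\to B$.
\item $Z_i\subset\cY$ is the inverse image of $U^{g_i}$ under the smooth projection to $S^{[n]}\times_SS^{O(g_i)}$, and $Z$ is the scheme $Z_1\cap Z_2\cap Z_3$.
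\end{itemize}
The map $p\colon Z\to B$ is proper. Its image consists of the points whose three components define the same $0$-cycle, so it is $\bigcup_{\pi\in\Pi}\Delta_\pi^\circ$.

\begin{prop}[Three-point formula]\label{prop:main}
For $S=A$, the class $W=p_*([Z_1]\cdot[Z_2]\cdot[Z_3])$ is given by
\[W=\frac1{n!}\sum_{\pi\in\Pi,\ 2|\pi|=d}(-1)^{n-|\pi|}\,N_\pi\,[\Delta_\pi]\qquad\text{in }\CH_d(B).\]
\end{prop}

\begin{proof}[Proof that Proposition~\ref{prop:main} implies Theorem~\ref{thm:rel}]
Let $\delta_Y$ be the product of $\h(Y/A)$. We first show that
\begin{equation}\label{eq:mult}
\phi\circ\delta_Y\circ(\psi\otimes\psi)=\Sym\circ\star\circ(\Sym\otimes\Sym).
\end{equation}
Compare the components from the summands of $g_1,g_2$ to that of $g_3^{-1}$, which are cycles on $B$. The left side gives $(-1)^{a(g_3)}W/n!^2$. The right side gives $1/n!^3$ times the sum, over all solutions, of the image under $(h_1^{-1},h_2^{-1},h_3^{-1})$ of the cycle \eqref{eq:orb} for $g_1',g_2'$. For a solution with partition $\pi$, this image is $(-1)^{n-|\pi|+a(g_3)}[\Delta_\pi]$ if $2|\pi|=d$, and zero otherwise. The two sides agree by the proposition.

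Since $U^{\id}\to Y$ has degree $n!$, the morphism $\psi$ sends the unit $[M]$ to the unit $[Y]$. Inserting the unit in one argument of \eqref{eq:mult} gives $\phi\circ\psi=\Sym$.

It remains to prove $\psi\circ\phi=\id$. For a partition $\nu$ of $n$, let $R_\nu\subset Y\times_AY$ be the closure of the set of pairs $(\xi,\xi')$ such that $\rho(\xi)=\rho(\xi')$ has multiplicities $\nu$. By Theorem~\ref{thm:Bri} it is irreducible of dimension $2n$. Let $g$ have cycle type $\nu$. The intersection defining ${}^tU^g\circ U^g$ is $U^g\times_{M^g}U^g$. It maps finitely onto the union of the $R_{\nu'}$ for which $\nu'$ is $\nu$ or is obtained from $\nu$ by merging parts. It thus has the expected dimension $2n$, and all its multiplicities are positive. Hence ${}^tU^g\circ U^g$ is a combination of these $[R_{\nu'}]$, in which $[R_\nu]$ does occur.

By triangularity, the diagonal $R_{(1,\dots,1)}$ is a rational combination of the ${}^tU^g\circ U^g$. In other words $\psi\circ\theta=\id$ for some $\theta\colon\h(Y/A)\to\gH$, and then
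\[\psi\circ\phi=\psi\circ\phi\circ\psi\circ\theta=\psi\circ\Sym\circ\,\theta=\psi\circ\theta=\id.\]
So $\phi$ is an isomorphism onto $\gH^G$, and \eqref{eq:mult} says that it is multiplicative.
\end{proof}

To prove Proposition~\ref{prop:main} we replace the cycle $W$ by coherent sheaves, which can be studied locally. Let $\cT_k$ be the $k$-th homology sheaf of $\cO_{Z_1}\otimes^L\cO_{Z_2}\otimes^L\cO_{Z_3}$ on the smooth variety $\cY$. It is a coherent $\cO_Z$-module. Put
\[\kappa_S=\sum_{j,k}(-1)^{j+k}\,[R^jp_*\cT_k].\]
The proof has three steps.

\smallskip
\noindent\textbf{Step (i).} Near each stratum $\Delta_\pi^\circ$, the sheaves $R^jp_*\cT_k$ are pulled back from their analogues for a disjoint union of planes.

\smallskip
\noindent\textbf{Step (ii).} Any sheaf with this property is a combination of the $[\cO_{\Delta_\pi}]$, with coefficients that can be computed on the planes.

\smallskip
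\noindent\textbf{Step (iii).} On the planes, the coefficients are found by localization.

\section{Proof of the three-point formula}

\subsection{Step (i) -- Comparison with the plane}
We use two groups: $A$, and the union of $n$ planes $P=\C^2\times\Z/n$, with $T$ acting on the first factor. Identify the Lie algebra of $A$ with $\C^2$. For $S=A$ and for $S=P$ we then have an exponential map $\exp\colon\C^2\to S$, and the groups $B_A$ and $B_P$ have the same Lie algebra $E\subset(\C^2)^I$.

For each $\pi\in\Pi$, choose a $T$-fixed point $o_\pi\in\Delta^\circ_{\pi,P}$ by placing the blocks of $\pi$ at the origins of different planes. On $\Delta^\circ_{\pi,S}\times E$ there are two submersions
\[e(x,v)=x+\exp v\ \in B_S,\qquad e'(x,v)=o_\pi+v\ \in B_P.\]
Let $\Omega_{\pi,S}$ be the set where $e(x,v)$ and $e'(x,v)$ have the same type. It contains $\Delta^\circ_{\pi,S}\times\{0\}$. It is open, since its complement is the union of the closed sets $\{e(x,v)_\alpha=e(x,v)_\beta\}$ for $\alpha,\beta$ in different blocks, and $\{v_\alpha-v_\beta\in\Ker(\exp)\setminus0\}$ for $\alpha,\beta$ in the same block. We restrict $e$ and $e'$ to it. By construction, we have equalities of smooth subspaces
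\begin{equation}\label{eq:diag}
e^{-1}(\Delta_{\sigma,S})=e'^{-1}(\Delta_{\sigma,P})\qquad\text{for all }\sigma\in\Pi.
\end{equation}

\begin{defi}
Let $\cF_A$ be a coherent sheaf on $B_A$ and $\cF_P$ a $T$-equivariant coherent sheaf on $B_P$, both algebraic and supported on $\bigcup_{\pi\in\Pi}\Delta_\pi^\circ$. The pair $(\cF_A,\cF_P)$ is \emph{admissible} if for all $\pi\in\Pi$ and $S\in\{A,P\}$ there is an isomorphism
\begin{equation}\label{eq:adm}
e^*\cF_S\cong e'^*\cF_P\qquad\text{on }\Omega_{\pi,S},
\end{equation}
which is analytic for $S=A$, and algebraic and $T$-equivariant for $S=P$. No compatibility between these isomorphisms is required.
\end{defi}

\begin{lemma}\label{lem:adm}
For all $j$ and $k$, the sheaves $R^jp_*\cT_k$ for $A$ and for $P$ form an admissible pair.
\end{lemma}

\begin{proof}
The sheaves are supported on $p(Z)$. Fix $\pi$ and $S$, and write $\Omega=\Omega_{\pi,S}$. Let $Z_i^e\subset\cY^e$ and $Z^e$ be the base changes by $e$ of the spaces attached to $S$. Let $Z_i^{e'}\subset\cY^{e'}$ and $Z^{e'}$ be the base changes by $e'$ of those attached to $P$.

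For $x\in\Delta^\circ_{\pi,S}$, define a map $f_x$ to $S$ from the union of the planes occupied by $o_\pi$, by
\[f_x\bigl((o_\pi)_\alpha+w\bigr)=x_\alpha+\exp w\qquad(\alpha\in I,\ w\in\C^2).\]
It is a local isomorphism, depends holomorphically on $x$, and sends the coordinates of $e'(x,v)$ to those of $e(x,v)$. If $(x,v)\in\Omega$, it is injective on the set of these coordinates. It is then injective on a neighborhood $D$ of that set, and the same $D$ can be used for all nearby $(x,v)$. Thus $f_x$ identifies the open subset of $P^{[n]}$ of subschemes supported in $D$ with an open subset of $S^{[n]}$, compatibly with the Hilbert--Chow morphisms.

A point of $Z^{e'}$ is a triple $(\eta,x,v)$ with $\eta$ supported on the coordinates of $e'(x,v)$. So the map
\[\Phi(\eta,x,v)=(f_x(\eta),x,v)\]
is defined near $Z^{e'}$. It respects the conditions on sums that define $\cY^{e'}$ and $\cY^e$, because near $Z^{e'}$
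\[s(f_x(\eta))-s(e(x,v))=\exp\bigl(s(\eta)-s(e'(x,v))\bigr).\]
By the previous paragraph, at each point of $Z^{e'}$ the map $\Phi$ is a local isomorphism from $\cY^{e'}$ to $\cY^e$ identifying the reduced subspaces $Z_i^{e'}$ and $Z_i^e$. It also maps $Z^{e'}$ bijectively onto $Z^e$. It therefore induces an isomorphism $Z^{e'}\cong Z^e$ over $\Omega$, which identifies the pull-backs of the sheaves $\cT_k$. Flat base change for the proper map $Z\to B$ gives \eqref{eq:adm}. When $S=P$, the maps $f_x$ and $\Phi$ are algebraic and $\Phi$ is $T$-equivariant, hence so is this isomorphism.
\end{proof}

\subsection{Step (ii) -- D\'evissage}
We identify a representation of $T$ with its character in $\Z[q,q^{-1}]$.

\begin{lemma}\label{lem:dev}
For every admissible pair there are $V_\sigma\in\Z[q,q^{-1}]$, for $\sigma\in\Pi$, such that
\[[\cF_P]=\sum_\sigma V_\sigma(q)\,[\cO_{\Delta_\sigma}]\ \text{ in }K^T(B_P),\qquad
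[\cF_A]=\sum_\sigma V_\sigma(1)\,[\cO_{\Delta_\sigma}]\ \text{ in }K(B_A).\]
\end{lemma}

\begin{proof}
Let $\cF(\pi)$ be the fiber of $\cF_P$ at $o_\pi$, a finite-dimensional representation of $T$. Setting $v=0$ in \eqref{eq:adm} gives
\begin{equation}\label{eq:triv}
\cF_S|_{\Delta_\pi^\circ}\cong\cF(\pi)\otimes\cO_{\Delta_\pi^\circ}.
\end{equation}
So for both groups the support of $\cF_S$ is the union of the $\Delta_\pi^\circ$ with $\pi$ in $\Sigma=\{\pi\mid\cF(\pi)\neq0\}$. If $\Sigma$ is empty there is nothing to prove. Otherwise choose a minimal $\sigma\in\Sigma$. Then $\Delta_{\sigma,A}$ is an irreducible component of the support of $\cF_A$. We argue by induction on $|\Sigma|$ and, for fixed $\Sigma$ and $\sigma$, on the length of $\cF_A$ at the generic point of $\Delta_{\sigma,A}$.

Let $\cG_S$ be the double dual of the $\cO_{\Delta_\sigma}$-module $\cF_S|_{\Delta_\sigma}$, and let $r_S\colon\cF_S\to\cG_S$ be the natural map. An isomorphism of reflexive sheaves on a smooth variety or complex manifold extends across a subvariety of codimension two. Hence \eqref{eq:triv} gives
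\[\cG_S\cong\cF(\sigma)\otimes\cO_{\Delta_\sigma}.\]
This isomorphism is equivariant for $P$, and it is algebraic for $A$ by GAGA. Consequently
\[[\cF_S]=[\cF(\sigma)\otimes\cO_{\Delta_\sigma}]+[\Ker r_S]-[\Coker r_S].\]

The map $r_S$ is functorial in the sheaf, and its formation commutes with flat pull-back. By \eqref{eq:diag}, any isomorphism \eqref{eq:adm} therefore identifies $e^*r_S$ with $e'^*r_P$. So the kernels form an admissible pair, and so do the cokernels. Their supports lie in that of $\cF_S$. At the generic point of $\Delta_{\sigma,A}$ the map $r_A$ is surjective and nonzero, so there the cokernel vanishes and the kernel has smaller length. The induction hypothesis applies to both pairs.
\end{proof}

By Lemmas~\ref{lem:adm} and~\ref{lem:dev}, we can fix Laurent polynomials $V_\sigma$ such that
\begin{equation}\label{eq:kappa}
\kappa_P=\sum_\sigma V_\sigma(q)\,[\cO_{\Delta_\sigma}],\qquad\kappa_A=\sum_\sigma V_\sigma(1)\,[\cO_{\Delta_\sigma}].
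\end{equation}
For $S=A$ the map $p\colon\cY\to B$ is smooth and projective, and Grothendieck--Riemann--Roch \cite[\S15.2]{Ful} gives
\[\ch(\kappa_A)=p_*\bigl(\ch(\cO_{Z_1})\ch(\cO_{Z_2})\ch(\cO_{Z_3})\td(T_p)\bigr).\]
Since $\ch(\cO_{Z_i})$ is $[Z_i]$ plus terms of lower dimension, the component of dimension $d$ of this class is $W$. On the other hand $\ch(\cO_{\Delta_\sigma})=[\Delta_\sigma]$, because the subgroup $\Delta_\sigma$ has trivial normal bundle. Thus
\begin{equation}\label{eq:W}
W=\sum_{2|\sigma|=d}V_\sigma(1)\,[\Delta_\sigma].
\end{equation}

\subsection{Step (iii) -- Localization}
Let $X$ be a quasi-projective $T$-scheme with finitely many fixed points. By the localization theorem \cite{Tho}, their classes form a basis of $K^T(X)\otimes_{\Z[q,q^{-1}]}\Q(q)$. Let $\Lef(\gamma)\in\Q(q)$ be the sum of the coordinates of a class $\gamma$ in this basis. It is unchanged by proper push-forward, and for smooth $X$
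\[\Lef(\gamma)=\sum_{x\in X^T}\frac{\gamma|_x}{\sum_i(-1)^i\bigwedge^iT_x^*X}.\]
We put $q=\exp t$ and expand rational functions as Laurent series in $t$.

\begin{lemma}\label{lem:loc}
Let $B_\pi=o_\pi+E$ be the connected component of $B_P$ through $o_\pi$. Then
\[\Lef(\kappa_P|_{B_\pi})=(-1)^n\,t^{-d}\Bigl(\frac1{n!}\sum_{\sigma\leq\pi}N_\sigma+O(t)\Bigr).\]
\end{lemma}

\begin{proof}
We begin with a single plane. On $(\C^2)^{[n]}$, put
\[L(g_1,g_2,g_3)=\Lef\bigl([u_*\cO_{U^{g_1}}]\cdot[u_*\cO_{U^{g_2}}]\cdot[u_*\cO_{U^{g_3}}]\bigr).\]
The equivariant Chern character of $u_*\cO_{U^g}$ is $u_*[U^g]$ plus terms of higher degree. By Theorem~\ref{thm:Vas}, the class $[u_*\cO_{U^g}]$ therefore restricts at $\xi_\lambda$ to $t^{a(g)}(H_\lambda\chi^\lambda(g)+O(t))$, and the denominator at $\xi_\lambda$ is $(-1)^nt^{2n}(H_\lambda^2+O(t))$. Hence
\begin{equation}\label{eq:plane}
L(g_1,g_2,g_3)=(-1)^nt^{-d}\Bigl(\sum_\lambda H_\lambda\prod_{i=1}^3\chi^\lambda(g_i)+O(t)\Bigr)=(-1)^nt^{-d}\Bigl(\frac{N}{n!}+O(t)\Bigr),
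\end{equation}
where $N$ is the total number of solutions. The last equality is Frobenius' formula $N=|G|^2\sum_\chi\chi(g_1)\chi(g_2)\chi(g_3)/\chi(1)$.

Now take any $\pi\in\Pi$. For a block $b$, let $g_{i,b}$ be the restriction of $g_i$ to the union of its orbits that belong to $b$, a set with $n_b$ elements. Over the component of $P^{O(g_i)}$ determined by $o_\pi$, the variety $U^{g_i}$ is the product $\prod_bU^{g_{i,b}}$ of incidence varieties for $\C^2$. It maps to the component $\prod_b(\C^2)^{[n_b]}$ of $P^{[n]}$.

To compute $\Lef(\kappa_P|_{B_\pi})$, we may push the class $\sum(-1)^k[\cT_k]$ from $Z\cap p^{-1}(B_\pi)$ to $P^{[n]}$, along a finite map, instead of pushing it to $B_\pi$. The variety $\cY$ is the fiber product over $P^{[n]}$ of the three varieties $P^{[n]}\times_PP^{O(g_i)}$, which are flat and affine over $P^{[n]}$. By the K\"unneth formula, the push-forward is the product over $i$ of the classes $\boxtimes_b\,[u_*\cO_{U^{g_{i,b}}}]$. Applying \eqref{eq:plane} to each block, we get
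\[\Lef(\kappa_P|_{B_\pi})=\prod_bL(g_{1,b},g_{2,b},g_{3,b})=(-1)^nt^{-d}\Bigl(\prod_b\frac{N(b)}{n_b!}+O(t)\Bigr),\]
where $N(b)$ is the number of solutions for $(g_{1,b},g_{2,b},g_{3,b})$ in $\gS_{n_b}$.

Finally, a solution whose partition refines $\pi$ amounts to a decomposition of $\{1,\dots,n\}$ into subsets of sizes $n_b$ indexed by the blocks, together with a solution for each block. So $\sum_{\sigma\leq\pi}N_\sigma=n!\prod_b\bigl(N(b)/n_b!\bigr)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The diagonal $\Delta_{\sigma,P}$ meets $B_\pi$ only if $\sigma\leq\pi$, and then the intersection is $o_\pi+(\C^2)^{|\sigma|}$. Put $z=(1-q)(1-q^{-1})=-t^2+O(t^4)$. By \eqref{eq:kappa},
\[\Lef(\kappa_P|_{B_\pi})=\sum_{\sigma\leq\pi}V_\sigma(q)\,z^{-|\sigma|}.\]
Comparing with Lemma~\ref{lem:loc}, we find by induction on $\pi$ in the ordered set $\Pi$ that
\[V_\pi(q)\,z^{-|\pi|}=(-1)^nt^{-d}\Bigl(\frac{N_\pi}{n!}+O(t)\Bigr).\]
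When $2|\pi|=d$, multiplying by $t^d$ and setting $t=0$ gives $V_\pi(1)=(-1)^{n-|\pi|}N_\pi/n!$. Substituting in \eqref{eq:W} proves the proposition, and with it Theorem~\ref{thm:rel}.
\end{proof}

\section{Cases (A) and (B)}

Theorem~\ref{thm:rel} consists of three identities between cycles on fiber products over $A$, namely $\phi\circ\psi=\Sym$, $\psi\circ\phi=\id$ and \eqref{eq:mult}.

\subsection{Case (A): forgetting the base}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X$, $X'$, $X''$ be smooth and projective over $A$. Inside $X\times X'\times X''$, the subvarieties $(X\times_AX')\times X''$ and $X\times(X'\times_AX'')$ meet transversally along $X\times_AX'\times_AX''$. Pushing cycles forward from fiber products to absolute products therefore commutes with the composition of correspondences. Taking for $X''$ a fiber product, we see that it also commutes with the action of a correspondence on one factor of a triple product. So the three identities hold for absolute motives. The push-forwards of $\delta_Y$ and $\star$ are the small diagonal of $A^{[n]}$ and the orbifold product \eqref{eq:orb} of $A^n$.
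\end{proof}

\subsection{Case (B): taking a fiber}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:rel} with $n+1$ in place of $n$. Restriction to the fiber over $0\in A$ is a tensor functor from $\CHM(A)$ to Chow motives, so it preserves isomorphisms of algebra objects. It sends $\h(A^{[n+1]}/A)$ to $\h(K_n(A))$. All fixed loci in $A^{n+1}$ are smooth over $A$, and their fibers over $0$ are the fixed loci in $A_0^{n+1}$, connected or not. Hence the cycles \eqref{eq:orb} for $A^{n+1}$ restrict to the cycles \eqref{eq:orb} for $A_0^{n+1}$, and the algebra $\gH^G$ restricts to $\h_{orb,dt}([A_0^{n+1}/\gS_{n+1}])$.
\end{proof}

\begin{rmk}
The family $U^g\to A$ becomes a product after base change by multiplication by $n+1$. Its class thus restricts to that of the reduced incidence variety in $K_n(A)\times(A_0^{n+1})^g$, and the isomorphism obtained is the one in \cite{FTV}.
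\end{rmk}

\begin{rmk}
It matters that we restrict relative correspondences, and not classes on $A^{[n+1]}$. The map $H^*(A^{[n+1]})\to H^*(K_n(A))$ is not surjective: for $n=1$ the second Betti numbers are $13$ and $22$. The missing classes are the reason for the twisted coefficients in \cite{NW}. Here they need no separate treatment.
\end{rmk}

\end{document}
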